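\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Sa}[Le]{Theorem}
\newtheorem{Bem}[Le]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\lm}{\lambda/\mu}
\newcommand{\ab}{\alpha/\beta}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\bi}{\bar\imath}
\newcommand{\bj}{\bar\jmath}

\begin{document}

\title{Equality Of Skew Characters Beyond The Multiplicity Free Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lm$ be a connected skew diagram with $\mu$ a rectangle. We show that any skew diagram with the same skew character is, up to translation and rotation, either $\lm$ itself or, when $\lambda$ is a staircase, its conjugate. It is enough that the Littlewood-Richardson coefficients agree modulo one prime. The classification was known for equal multiplicity free characters, and it fails when $\mu$ may have two different parts. For arbitrary $\mu$ we bound the number of diagrams with character $[\lm]$ in terms of the number of different parts of $\mu$ alone.
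\end{abstract}
\maketitle

\section{Introduction}
Different skew diagrams can have the same skew character, and no description of all such coincidences is known. By \cite[Theorem 4.2]{G1} the problem can also be read as asking when two products of two Schubert classes agree. Translating or rotating a diagram never changes its character, and we call these equalities trivial.

Nontrivial equalities were constructed in \cite{BTW}, \cite{RSW} and \cite{MW}. The simplest is Stembridge's equality $[\delta/\mu]=[\delta/\mu']$ for a staircase $\delta$. McNamara and van Willigenburg proposed a complete list in \cite[Conjecture 5.7]{MW}. That nothing else occurs is known for ribbons \cite{BTW} and for diagrams with exactly one maximal $2\times m$ or $m\times2$ block \cite{JL}. Necessary conditions for general diagrams can be found in \cite{RSW} and \cite{G3}.

The closest earlier work is that of Gutschwager \cite{G2}. He proved that Stembridge's equality is the only nontrivial one between multiplicity free skew characters. By \cite[Theorem 3.8]{G1} such a character comes, after a rotation, from a partition or from a diagram $\lm$ with $\mu$ a rectangle. In the second case it is also necessary that $\lambda$ has at most three different parts or that the inner boundary has a straight segment of length $1$.

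We remove these additional restrictions. Theorem~\ref{Sa:main} gives Gutschwager's conclusion for every rectangle $\mu$, every $\lambda$ and every second diagram $\ab$, and it needs only a congruence modulo a prime in place of equality. Two further results apply to all connected diagrams, again modulo any prime. Theorem~\ref{Sa:ends}, our main tool, says that two diagrams with the same character begin to differ at the same distance from their two ends. Theorem~\ref{Sa:bound} says that if $\mu$ has $d$ different parts, then at most $(6(d+1)^2)^d$ diagrams, up to translation and rotation, have the character $[\lm]$, whatever $\lambda$ is.

We do not prove the conjecture of \cite{MW}. For $d\geq2$ we obtain only this bound, which we do not expect to be sharp.

\section{Notation and Symmetries}
Our notation is that of \cite{Mac} and \cite{G2}. We write $dp(\mu)$ for the number of different positive parts of $\mu$, so $dp(\mu)\leq1$ means that $\mu$ is empty or a rectangle. The staircases are the partitions $\delta_l=(l,l-1,\ldots,1)$, including the empty partition $\delta_0$. Adding $m$ boxes to the first row or to the first column of $\nu$ gives $\nu+(m)$ or $\nu\cup(1^m)$. The conjugate of a skew diagram $\A$ is $\A'$ and its rotation by $180^\circ$ is $\A^\circ$. We identify translates. A connected diagram is nonempty and is always written in its basic form $\lm$, without empty rows or columns.

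Fix an algebraically closed field $\Bbbk$. Let $\Lambda=\Bbbk[h_1,h_2,\ldots]$ be the ring of symmetric functions over $\Bbbk$, with $h_0=1$ and $h_i=0$ for $i<0$. The skew character $[\lm]=\sum_\nu c(\lambda;\mu,\nu)[\nu]$ gives the skew Schur function $s_{\lm}=\sum_\nu c(\lambda;\mu,\nu)s_\nu\in\Lambda$. We write
\[ \A\sim\B \quad\text{if}\quad s_\A=s_\B \text{ in }\Lambda. \]
In characteristic $0$ this means $[\A]=[\B]$. In characteristic $p$ it means that the Littlewood-Richardson coefficients of $\A$ and $\B$ are congruent modulo $p$.

We have $\A\sim\A^\circ$, and $\A\sim\B$ implies $\A'\sim\B'$. The lexicographically largest constituent of $[\A]$ has multiplicity $1$ and has the same column heights as $\A$. Therefore $s_\A\neq0$, proportional skew Schur functions are equal, and $s_\A$ determines the multiset of column heights of $\A$.

\begin{Sa}[{Stembridge, see \cite[Section 7.3]{RSW}}]\label{Sa:stem}
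If $\mu\subseteq\delta_l$, then $[\delta_l/\mu]=[\delta_l/\mu']$.
\end{Sa}

We encode connected diagrams by words, as is usual for parallelogram polyominoes \cite{DV}. Let $\A=\lm$ be connected with $N$ diagonals. The inner lattice path, along $\mu$, and the outer lattice path, along $\lambda$, run from the lower left to the upper right corner. Number the steps of each path $0,1,\ldots,N$. Let $I=I(\A)$ be the set of vertical steps of the inner path and $J=J(\A)$ that of the outer path. The Jacobi-Trudi formula reads
\begin{equation}\label{eq:JT}
s_\A=\det(h_{j-i})_{i\in I,\,j\in J}.
\end{equation}
The word of $\A$ has in position $i$ the symbol
\[ \lb\ \text{ if } i\in I\setminus J,\qquad \rb\ \text{ if } i\in J\setminus I,\qquad a\ \text{ if } i\in I\cap J,\qquad b\ \text{ otherwise.} \]
We identify $\A$ with its word. The two paths meet only at their ends. So the words that occur are those with balanced brackets in which the first symbol is a bracket matched with the last one. Hence there is a unique factorization
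\[ \A=\lb P_1P_2\cdots P_n\rb\qquad(n\geq0) \]
in which each \emph{block} $P_i$ is a \emph{letter} $a$ or $b$, or is itself a connected diagram. Blocks of the second kind are called \emph{islands}. They are the components left after removing the northwest border ribbon of $\A$, as in \cite{G3}.

For example, $\lb a^{m-1}\rb$ is a column and $\lb b^{m-1}\rb$ is a row of $m$ boxes, and $\delta_{l+2}=\lb a\,\delta_l\,b\rb$. Rotation reverses the word and exchanges the two brackets. Conjugation does the same and also exchanges $a$ and $b$. A \emph{valley} is a symbol $b$ or $\rb$ directly followed by a symbol $a$ or $\lb$. The word of $\lm$ has exactly $dp(\mu)$ valleys. The concatenation rule \cite[I.5, Example 21(a)]{Mac} becomes
\begin{equation}\label{eq:conc}
s_{\lb w_1\rb}\,s_{\lb w_2\rb}=s_{\lb w_1aw_2\rb}+s_{\lb w_1bw_2\rb}.
\end{equation}

\section{Equality of skew characters}
\subsection{Preliminaries}
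A \emph{prefix} is a word $x=\lb P_1\cdots P_n$ with blocks $P_i$. We write $|x|$ for its number of symbols and define $I(x)$ and $J(x)$ from the symbols as above. The square matrix
\[ T_x=(h_{j-i})_{i\in I(x)\setminus\{0\},\,j\in J(x)} \]
is block triangular. Its determinant is the product of the $s_C$ over the islands $C$ among the $P_i$, so it is not zero.

If $\A=x\rb$ has $N$ diagonals, then by \eqref{eq:JT} the polynomial $s_\A$ involves only $h_1,\ldots,h_N$. It has degree $1$ in $h_N$, with leading coefficient $\pm\det T_x$. Let $g_\A$ be $s_\A$ divided by this coefficient. Both $N$ and $g_\A$ are determined by $s_\A$.

Over the integers the next lemma is due to Reiner, Shaw and van Willigenburg \cite[Section 6]{RSW}. We need it over $\Bbbk$.

\begin{Le}\label{Le:irr}
If $\A$ is connected, then $s_\A$ is irreducible. Consequently two skew diagrams are related by $\sim$ if and only if their connected components can be paired so that paired components are related by $\sim$.
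\end{Le}
\begin{proof}
Let $V\subseteq\Bbbk^N$ be the zero set of $s_\A$, and write its points as $H=1+h_1t+\cdots+h_Nt^N$. By \eqref{eq:JT}, $H\in V$ if and only if $Hq\equiv p \pmod{t^{N+1}}$ for a polynomial $q\neq0$ with exponents in $I$ and a polynomial $p$ with exponents in $\{0,\ldots,N\}\setminus J$.

Scale $q$ so that its lowest term is $t^i$. Then $p$ has the same lowest term, so position $i$ carries an opening bracket. If $k$ brackets are open after this position, then $p$ and $q$ together have $N-i-k$ free coefficients, and these determine $h_1,\ldots,h_{N-i}$. For $i>0$ we have $k\geq2$, so these points form a set of dimension at most $N-2$. The points with $i=0$ form the image of an affine space. Every component of $V$ has dimension $N-1$, so $V$ is irreducible. As $s_\A$ has degree $1$ in $h_N$, it is irreducible. The second claim follows by unique factorization.
\end{proof}

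An \emph{$a$-piece} of a connected diagram is a maximal nonempty sequence of consecutive blocks different from $a$. We define $b$-pieces in the same way. Let $\A^-$ be obtained by deleting the last box of every row of $\A$. This operation is taken from \cite[Lemma 3.2]{G2}.

The blocks $a$ correspond to the pairs of adjacent rows which overlap in exactly one column. Cutting $\A$ between all these pairs leaves single boxes and the diagrams $\lb\pi\rb$, where $\pi$ runs through the $a$-pieces. All rows of $\lb\pi\rb$, and all overlaps of adjacent rows, have length at least $2$. So the components of $\A^-$ are the diagrams $\lb\pi\rb^-$. The map $\pi\mapsto\lb\pi\rb^-$ is injective, commutes with rotation and preserves the number of valleys.

\begin{Le}\label{Le:pieces}
Let $\A\sim\B$ be connected. Then the $a$-pieces $\pi$ of $\A$ can be paired with the $a$-pieces $\bar\pi$ of $\B$ so that $\lb\pi\rb^-\sim\lb\bar\pi\rb^-$.
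\end{Le}
\begin{proof}
Give each of $h_1,h_2,\ldots$ degree $1$. If $\A$ has $l$ rows, then $s_\A$ has degree at most $l$. Its part of degree $l$ is \eqref{eq:JT} with $h_0$ replaced by $0$. The substitution $h_i\mapsto h_{i-1}$ for $i\geq1$ turns this part into $s_{\A^-}\neq0$. So it is the top degree part of $s_\A$, and we get $\A^-\sim\B^-$. Now apply Lemma~\ref{Le:irr}.
\end{proof}

Let $K$ be the fraction field of $\Lambda$, and from now on put $H=\sum_{i\geq0}h_it^i$ and $\partial_n=\partial/\partial h_n$. Derivations of $K$ act on $K[[t]]$ coefficientwise. Let $x$ be a prefix. Since $T_x$ is invertible, the following holds:
\begin{itemize}
\item[(U)] A polynomial $\xi\in K[t]$ with exponents in $I(x)$ is determined by $\xi(0)$ and the coefficients $[t^j]H\xi$, $j\in J(x)$, and these can be prescribed freely.
\end{itemize}
Let $q_x$ be the polynomial of this kind with $q_x(0)=1$ and $[t^j]Hq_x=0$ for all $j\in J(x)$. It involves only the $h_i$ with $i<|x|$. Appending blocks to $x$ does not change $q_x$ modulo $t^{|x|}$. For $\A=x\rb$ we put $q_\A=q_x$. Row operations in \eqref{eq:JT} give $g_\A=[t^N]Hq_\A$.

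For a block $P$ we define
\[ \gamma(x,P)=[t^{|x|}]\,q_{xP}. \]
Directly from the definition, and by Cramer's rule for an island $C=\lb w\rb$, we have
\begin{equation}\label{eq:gamma}
\gamma(x,b)=0,\qquad \gamma(x,a)=-g_{x\rb},\qquad \gamma(x,C)=\pm\frac{s_{xbw\rb}}{s_C\det T_x}.
\end{equation}

\begin{Le}\label{Le:der}
Let $C$ be a connected diagram with $L$ diagonals and let $x$ be a prefix with $|x|=m$. Then
\begin{align}
\partial_n g_C&=[t^{L-n}]\,q_Cq_{C^\circ}&&\text{for }n\geq1,\label{eq:der1}\\
\partial_n\gamma(x,C)&=-g_C^{-1}\,[t^{m+L-n}]\,q_{xC}\,q_{C^\circ}&&\text{for }n>m.\label{eq:der2}
\end{align}
\end{Le}
\begin{proof}
We have $I(C^\circ)=L-J(C)$, $J(C^\circ)=L-I(C)$ and $g_{C^\circ}=g_C$. This gives two rules:
\begin{itemize}
\item If $\xi$ has exponents in $I(C)$, then $[t^L]H\xi q_{C^\circ}=\xi(0)g_C$.
\item If $[t^j]\eta=0$ for all $j\in J(C)\setminus\{L\}$, then $[t^L]\eta q_{C^\circ}=[t^L]\eta$.
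\end{itemize}
For \eqref{eq:der1} apply them to $\xi=\partial_nq_C$ and $\eta=\partial_n(Hq_C)=t^nq_C+H\xi$.

If $n>m$, then $\partial_nq_x=0$. So $\partial_nq_{xC}=t^m\xi$, where $\xi$ has exponents in $I(C)$ and $\xi(0)=\partial_n\gamma(x,C)$. Differentiating the equations which define $q_{xC}$ gives
\begin{equation}\label{eq:xi}
[t^j]\,(t^{n-m}q_{xC}+H\xi)=0\qquad\text{for all }j\in J(C).
\end{equation}
The two rules with $\eta=t^{n-m}q_{xC}+H\xi$ now give \eqref{eq:der2}.
\end{proof}

The next lemma shows that $\gamma(x,P)$ determines the block $P$ itself, and not only its character.

\begin{Le}\label{Le:sep}
Let $x$ be a prefix with $|x|=m$ and let $P\neq\bar P$ be blocks. Then $\partial_n\gamma(x,P)\neq\partial_n\gamma(x,\bar P)$ for some $n\geq m$.
\end{Le}
\begin{proof}
We use induction on the length of $P$, for all $x$ at once. If both blocks are letters, take $n=m$. Otherwise suppose that the derivatives agree for all $n\geq m$.

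For a letter the derivatives with $n>m$ vanish. For an island $C$ with $L$ diagonals the last nonzero derivative is $\partial_{m+L}\gamma(x,C)=-1/g_C$. So $P=C$ and $\bar P=D$ are islands with the same number $L$ of diagonals, and $g_C=g_D$. Lemma~\ref{Le:der} gives $q_Cq_{C^\circ}\equiv q_Dq_{D^\circ}$ and $q_{xC}q_{C^\circ}\equiv q_{xD}q_{D^\circ}$ modulo $t^L$. Put
\[ \rho=q_{xC}/q_C,\qquad u=q_{xD}/q_{xC},\qquad v=q_D/q_C. \]
Then $\rho\equiv q_{xD}/q_D$ and $u\equiv v$ modulo $t^L$.

Write $C=yR\cdots$ and $D=y\bar R\cdots$ with a prefix $y$ and blocks $R\neq\bar R$, and let $k=|y|<L$. Both $u$ and $v$ begin with $1+v_kt^k$, where $v_k=\gamma(y,\bar R)-\gamma(y,R)$. By induction $\partial_nv_k\neq0$ for some $n\geq k$. On the other hand
\[ u\equiv1+\bigl(\gamma(x,D)-\gamma(x,C)\bigr)t^m\pmod{t^{m+1}}. \]
This excludes $k<m$, and our supposition excludes $k=m$. So $n\geq k>m$.

As $n>m$, there is a derivation $\partial$ of $K$ over $\Bbbk$ with $\partial H=t^{n-m}\rho$. Put $c=\partial_n\gamma(x,C)=\partial_n\gamma(x,D)$. Applying $\partial$ to the equations which define $q_C$ gives
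\[ [t^j]\,(t^{n-m}q_{xC}+H\partial q_C)=0\qquad\text{for }j\in J(C)\setminus\{L\}. \]
We compare this with \eqref{eq:xi} and use (U) for the prefix obtained from $C$ by deleting its last bracket. The result is
\[ \partial_nq_{xC}=t^m(c\,q_C+\partial q_C). \]
Only exponents $j<L$ were used, so the same formula holds for $D$, with the same $c$ and $\partial$. Divide the two formulas by $q_{xC}$ and $q_{xD}$ and subtract:
\[ \frac{\partial_nu}{u}\equiv\frac{t^m}{\rho}\cdot\frac{\partial v}{v}\pmod{t^{L}}. \]
The right side is divisible by $t^{m+k}$. On the left side $t^k$ has the coefficient $\partial_nv_k\neq0$. This is a contradiction.
\end{proof}

Staircases will enter through the following divisibility property.

\begin{Le}\label{Le:div}
Let $\nu$ be a nonempty partition and $m\geq2$. Suppose that $s_\nu$ divides $s_{\nu+(m)}\pm s_{\nu\cup(1^m)}$ for one of the two signs.

Then $\nu$ is a staircase, and $\nu=(1)$ if $m\geq3$.
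\end{Le}
\begin{proof}
Let $f$ be the quotient and let $\varphi$ be the Hall inner product with $f$. Then $\varphi(s_{\kappa/\nu})$ is the coefficient of $s_\kappa$ in $fs_\nu$. So $\varphi(h_m)=1$, and $\varphi(s_{\kappa/\nu})=0$ unless $\kappa$ is $\nu+(m)$ or $\nu\cup(1^m)$.

We claim that $\nu_k-\nu_{k+1}=m-1$ for all $k<l(\nu)$. Otherwise take the smallest $k$ for which $d=\nu_k-\nu_{k+1}\neq m-1$. If $d\geq m$, then adding $m$ boxes to row $k+1$ gives $\varphi(h_m)=0$, which is false.

So $i=m-d-1$ satisfies $1\leq i\leq m-1$. By the choice of $k$ we can add $i$ boxes to row $k$. For $0\leq j\leq d+1$ add also $j$ boxes to row $k+1$ and $d+1-j$ boxes to the first column. The added boxes have the skew Schur function $h_ih_je_{d+1-j}$ if $j\leq d$, and $h_ih_{d+1}-h_m$ if $j=d+1$. The map $\varphi$ vanishes on all of these. Since $\sum_j(-1)^jh_je_{d+1-j}=0$, we again get $\varphi(h_m)=0$. This proves the claim.

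By conjugation the claim also holds for $\nu'$. So both $\nu$ and $\nu'$ have distinct parts, and $\nu$ is a staircase. If $l(\nu)\geq2$, the claim gives $m=2$.
\end{proof}

\subsection{Proofs}
We begin with the two theorems on arbitrary connected diagrams. Two lemmas on staircases follow, and then we treat the case that $\mu$ is a rectangle.

\begin{Sa}\label{Sa:ends}
Let $\A\sim\B$ be connected and $\A\neq\B$. Write
\[ \A=xP\cdots,\quad\B=x\bar P\cdots,\qquad \A^\circ=yQ\cdots,\quad\B^\circ=y\bar Q\cdots \]
with prefixes $x,y$ and blocks $P\neq\bar P$, $Q\neq\bar Q$.

Then $|x|=|y|$ and
\begin{equation}\label{eq:ends}
\gamma(x,P)-\gamma(x,\bar P)=\gamma(y,\bar Q)-\gamma(y,Q).
\end{equation}
\end{Sa}
\begin{proof}
The diagrams have the same number $N$ of diagonals. So they can be written as stated, and $|x|,|y|<N$. From $g_\A=g_\B$ and \eqref{eq:der1} we get
\[ q_\A/q_\B\equiv q_{\B^\circ}/q_{\A^\circ}\pmod{t^N}. \]
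The left side begins with $1+(\gamma(x,P)-\gamma(x,\bar P))t^{|x|}$. The right side begins with $1+(\gamma(y,\bar Q)-\gamma(y,Q))t^{|y|}$. Both coefficients are nonzero by Lemma~\ref{Le:sep}.
\end{proof}

\begin{Le}\label{Le:tails}
Let $\pi$ be a nonempty sequence of blocks different from $a$, and let $\A=\lb a^i\pi a^j\rb$ and $\B=\lb a^{\bi}\pi a^{\bj}\rb$ satisfy $\A\sim\B$.

Then $\B=\A$ or $\B=\A^\circ$.
\end{Le}
\begin{proof}
We have $i+j=\bi+\bj$, so we may assume $i<\bi$ and $\bj<j$. Theorem~\ref{Sa:ends} gives $i=\bj$. Hence $j=\bi\neq i$ and $\B^\circ=\lb a^i\pi^\circ a^j\rb$. Suppose $\pi\neq\pi^\circ$, and let $k$ be the total length of their common initial blocks. Theorem~\ref{Sa:ends} for $\A$ and $\B^\circ$ gives $1+i+k=1+j+k$, which is false. So $\B^\circ=\A$.
\end{proof}

\begin{Sa}\label{Sa:bound}
Let $\A=\lm$ be connected and $d=dp(\mu)$.

Then up to rotation there are at most $\bigl(6(d+1)^2\bigr)^d$ diagrams $\B$ with $\B\sim\A$.
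\end{Sa}
\begin{proof}
Call this number of diagrams $n(\A)$. All of them are connected by Lemma~\ref{Le:irr}. We use induction on the number of boxes. Let $\pi_1,\ldots,\pi_r$ be the $a$-pieces of $\A$, let $d_i$ be the number of valleys of $\pi_i$, and put $n_i=n(\lb\pi_i\rb^-)$.

If $r=0$, then $\A$ and $\B$ are columns and $n(\A)=1$. If $r=1$, then Lemmas~\ref{Le:pieces} and~\ref{Le:tails} give $n(\A)\leq n_1$, and $d_1\leq d$.

Let $r\geq2$. By Lemma~\ref{Le:pieces} we have $\B=\lb a^{k_0}\bar\pi_1a^{k_1}\cdots\bar\pi_ra^{k_r}\rb$. By rotating $\B$ we can prescribe the orientation of the piece paired with $\pi_1$. This leaves at most $2^{r-1}r!\prod n_i$ choices for the sequence $(\bar\pi_1,\ldots,\bar\pi_r)$.

Fix this sequence. Every $\lb\bar\pi_i\rb$ has at least two columns, so the exponents $k_0,\ldots,k_r$ affect $r+1$ different columns of $\B$. The heights of these columns are $k_0,\ldots,k_r$ plus known constants, and all other heights are known. As $\A$ and $\B$ have the same multiset of heights, there are at most $(r+1)!$ choices for the exponents. Using $r!\leq r^{r-1}$ and $(r+1)!\leq2(r+1)^{r-1}\leq(3r)^{r-1}$ we get
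\[ n(\A)\leq(6r^2)^{r-1}\prod n_i. \]
There is a valley at the end of each of $\pi_1,\ldots,\pi_{r-1}$. So $r-1+\sum d_i\leq d$, and the claim follows by induction.
\end{proof}

\begin{Le}\label{Le:stair}
Let $\A=\lb a^i\pi\rb$ and $\B=\lb a^{\bi}\bar\pi a^{\bj}\rb$ have the single $a$-pieces $\pi$ and $\bar\pi$. Suppose that $\lb\pi\rb^-=\delta_l/\kappa$ and $\lb\bar\pi\rb^-=\delta_l/\kappa'$ with $\kappa\neq\kappa'$, and that $\A\sim\B$.

Then $\A=\delta_{l+1}/\kappa$ and $\B=\A'$.
\end{Le}
\begin{proof}
The diagrams $\lb\pi\rb$ and $\lb\bar\pi\rb$ have the outer partition $(l+1,l,\ldots,2)$. Since $\delta_l/\kappa$ is connected, $\kappa$ has at most $l-2$ rows and columns. So both $\pi$ and $\bar\pi$ begin with an island and end with $b$. They have the same length, which gives $i=\bi+\bj$.

Suppose $\bj>0$. Then the last blocks of $\A$ and $\B$ differ. By Theorem~\ref{Sa:ends} their first blocks differ too, so $\bi=0$. Now $\B^\circ=\lb a^i\bar\pi^\circ\rb$ has the same first block as $\A$ but a different last block. This contradicts Theorem~\ref{Sa:ends}. Hence $\B=\lb a^i\bar\pi\rb$.

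Let $k_1$ and $k_2$ be the total lengths of the common initial and of the common final blocks of $\pi$ and $\bar\pi$. Theorem~\ref{Sa:ends} gives $i+k_1=k_2$. We also have $\lb a\pi\rb=\delta_{l+1}/\kappa$ and $\lb a\bar\pi\rb=\delta_{l+1}/\kappa'$. So Theorems~\ref{Sa:stem} and~\ref{Sa:ends} give $1+k_1=k_2$, and therefore $i=1$.
\end{proof}

\begin{Le}\label{Le:straight}
Let $m\geq2$, $x=\lb a^{m-1}$ and $y=\lb b^{m-1}$. Let $P\neq\bar P$ be letters or partitions, and let $Q\neq\bar Q$ be letters or rotated partitions. Suppose that \eqref{eq:ends} holds.

Then $m=2$. Moreover there are staircases $C\neq D$, possibly empty, such that $\{P,\bar P\}$ consists of the first blocks of $Cb$ and $Db$, and $\{Q,\bar Q\}$ consists of the first blocks of $C^\circ a$ and $D^\circ a$.
\end{Le}
\begin{proof}
By \eqref{eq:gamma} and \eqref{eq:conc} we have, for a nonempty partition $\nu$,
\begin{align*}
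\gamma(x,b)&=0,&\gamma(x,a)&=\pm e_m,&\gamma(x,\nu)&=\pm\bigl(e_m-s_{\nu\cup(1^m)}/s_\nu\bigr),\\
\gamma(y,b)&=0,&\gamma(y,a)&=-h_m,&\gamma(y,\nu^\circ)&=\pm s_{\nu+(m)}/s_\nu.
\end{align*}
Since $e_m\neq\pm h_m$, the four blocks are not all letters. By Lemma~\ref{Le:irr} the fractions are reduced, and different $s_\nu$ are coprime. The poles in \eqref{eq:ends} must cancel. So $\nu\in\{P,\bar P\}$ if and only if $\nu^\circ\in\{Q,\bar Q\}$, and in this case $s_\nu$ divides $s_{\nu+(m)}\pm s_{\nu\cup(1^m)}$. By Lemma~\ref{Le:div} every such $\nu$ is a staircase.

Suppose $m\geq3$. Then only $\nu=(1)$ occurs, and the other two blocks are letters. So \eqref{eq:ends} gives $h_{m+1}\pm e_{m+1}=h_1(c_1h_m+c_2e_m)$ with $c_1,c_2\in\Bbbk$. The coefficient of $s_{(m+1)}$ gives $c_1=1$, while that of $s_{(m,1)}$ gives $c_1=0$. Hence $m=2$.

If two staircases occur, we are done. Otherwise $\{P,\bar P\}=\{\nu,R\}$ and $\{Q,\bar Q\}=\{\nu^\circ,S\}$ with letters $R$ and $S$, and
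\[ \gamma(x,\nu)-\gamma(x,R)=\varepsilon\bigl(\gamma(y,\nu^\circ)-\gamma(y,S)\bigr),\qquad\varepsilon=\pm1. \]
The diagrams $\lb a\,\nu\,bab\rb$ and $\lb aba\,\nu\,b\rb$ are conjugate, and their outer partition is a staircase. Theorems~\ref{Sa:stem} and~\ref{Sa:ends} therefore give $\gamma(x,\nu)=\gamma(y,\nu^\circ)+h_2$. Comparing poles shows that $\varepsilon=1$ in $\Bbbk$. So $\gamma(x,R)-\gamma(y,S)=h_2$, which forces $R=b$ and $S=a$. This is the claim with $C=\nu$ and $D$ empty.
\end{proof}

\begin{Sa}\label{Sa:rect}
Let $\A=\lm$ be connected with $dp(\mu)\leq1$, and let $\B$ be any skew diagram with $\B\sim\A$.

Then up to rotation either $\B=\A$, or $\lambda$ is a staircase and $\B=\A'$.
\end{Sa}
\begin{proof}
By Lemma~\ref{Le:irr} the diagram $\B$ is connected. We use induction on the number of boxes. Hypothesis and conclusion are invariant under conjugating both diagrams. For empty $\mu$ the conclusion says that $\B=\A$ up to rotation.

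\textit{Case 1: $\A$ has at most one $a$-piece.} If there is none, then $\A$ and $\B$ are the same column. Otherwise Lemma~\ref{Le:pieces} gives $\A=\lb a^i\pi a^j\rb$ and $\B=\lb a^{\bi}\bar\pi a^{\bj}\rb$ with $\lb\pi\rb^-\sim\lb\bar\pi\rb^-$. By induction, and after rotating $\B$ if necessary, there are two possibilities. If $\bar\pi=\pi$, we apply Lemma~\ref{Le:tails}. Otherwise $\lb\pi\rb^-=\delta_l/\kappa$ and $\lb\bar\pi\rb^-=\delta_l/\kappa'$ with $\kappa\neq\kappa'$. Then the only valley of $\A$ lies inside $\pi$. So $j=0$, and we apply Lemma~\ref{Le:stair}.

\textit{Case 2: $\A$ has at most one $b$-piece.} This is the conjugate of Case 1.

\textit{Case 3: $\A$ has at least two pieces of each kind.} Some block $a$ follows a block different from $a$, and some block $b$ precedes a block different from $b$. Both places are valleys, so they coincide. As there is no other valley,
\[ \A=\lb a^{i_1}C_1\,b^{j_1}a^{i_2}C_2\,b^{j_2}\rb,\qquad j_1,i_2\geq1, \]
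where $C_1$ and $C_2$ are partitions, possibly empty. The $a$-pieces are $C_1b^{j_1}$ and $C_2b^{j_2}$, and the $b$-pieces are $a^{i_1}C_1$ and $a^{i_2}C_2$. In particular these four words are nonempty. For each piece $\pi$ the diagram $\lb\pi\rb$ is a partition. So by Lemma~\ref{Le:pieces}, its conjugate and induction, $\B$ has the same $a$-pieces and $b$-pieces as $\A$, each up to rotation.

Every piece of $\B$ thus contains at most one island, and only at an end. So no two islands of $\B$ are adjacent, and none stands between two equal letters. The blocks of $\B$ therefore form alternating runs of $a$'s and $b$'s, with islands at some of the junctions. If the first or last block is an island, we count an empty run before or after it. The pieces are the runs together with their neighbouring islands, so there are four runs. After rotating $\B$ if necessary,
\[ \B=\lb a^{\bi_1}D_1\,b^{\bj_1}E\,a^{\bi_2}D_2\,b^{\bj_2}\rb,\qquad\bj_1,\bi_2\geq1, \]
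where each of $D_1,E,D_2$ is an island or empty. Compare $D_1b^{\bj_1}E$ and $Ea^{\bi_2}D_2$ with the pieces of $\A$. This shows that $D_1$ and $D_2$ are partitions, and that both are empty if $E$ is not.

If $a^{\bi_1}D_1=a^{i_1}C_1$ and $D_2b^{\bj_2}=C_2b^{j_2}$, then counting islands and letters gives $\B=\A$. So by conjugation we may assume $a^{\bi_1}D_1\neq a^{i_1}C_1$. These two words are not rotations of each other either, because a partition whose rotation is a partition is a rectangle. Hence the first $b$-piece of each diagram is paired with the second $b$-piece of the other. This gives
\[ \bi_1=i_2,\qquad D_1=C_2,\qquad \bi_2=i_1. \]
Put $r=\min(i_1,i_2)\geq1$. In the notation of Theorem~\ref{Sa:ends} we have $x=\lb a^r$. So the common final blocks of $\A$ and $\B$ have total length $r$.

These common final blocks are all equal to $b$. Otherwise they include $b^{j_2}$ and the preceding block of $\A$, which gives $D_2b^{\bj_2}=C_2b^{j_2}$. But then they include $a^rC_2b^{j_2}$, whose length exceeds $r$.

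Thus $y=\lb b^r$. Each of $P,\bar P$ is a letter, $C_1$ or $C_2$, and each of $Q,\bar Q$ is a letter, $C_2^\circ$ or $D_2^\circ$. Lemma~\ref{Le:straight} applies and gives $r=1$. Its description of $P$ and $\bar P$ shows that $i_1=i_2=1$ and that $C_1\neq C_2$ are staircases. Its description of $Q$ and $\bar Q$ shows that $j_2=\bj_2=1$ and $D_2=C_1$. Then $E$ is empty, and comparing the $a$-pieces gives $j_1=\bj_1=1$. We have reached
\[ \A=\lb a\,C_1\,ba\,C_2\,b\rb,\qquad\B=\lb a\,C_2\,ba\,C_1\,b\rb=\A'. \]
The steps of the outer path of $\A$ alternate, so $\lambda$ is a staircase.
\end{proof}

\begin{Bem}\normalfont
The hypothesis $dp(\mu)\leq1$ cannot be relaxed to $dp(\mu)\leq2$. For $w=ab$, rule \eqref{eq:conc} shows that the ribbons
\[ \lb wawbw\rb=(5,4,2,2,1)/(3,1,1)\quad\text{and}\quad\lb wbwaw\rb=(5,4,4,3,1)/(3,3,2) \]
both have the skew Schur function $s_{\lb w\rb}s_{\lb wbw\rb}-s_{\lb wbwbw\rb}$. They are not related by rotation or conjugation. This equality is an instance of the construction in \cite{BTW}. That construction also gives arbitrarily many ribbons with one character, so the bound in Theorem~\ref{Sa:bound} has to depend on $d$.
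\end{Bem}

Lemma~\ref{Le:irr} reduces decaying diagrams to their components. Combining it with Theorem~\ref{Sa:stem}, and with Theorem~\ref{Sa:rect} in characteristic $p$, we obtain our main result.

\begin{Sa}\label{Sa:main}
Let $\A$ be a skew diagram each of whose connected components is, up to rotation, a diagram $\lm$ with $\mu$ empty or a rectangle. Let $\B$ be any skew diagram and $p$ any prime. Then the following are equivalent:
\begin{enumerate}
\item $[\A]=[\B]$.
\item The multiplicities of each irreducible character in $[\A]$ and in $[\B]$ are congruent modulo $p$.
\item Up to independent translations and rotations of the components, $\B$ arises from $\A$ by conjugating some, possibly none, of the components of the form $\delta_l/\mu$.
\end{enumerate}
\end{Sa}

By \cite[Theorem 3.8]{G1} the hypothesis on $\A$ holds whenever $[\A]$ is multiplicity free. In that case the equivalence of (1) and (3) is the main theorem of \cite{G2}.

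\end{document}
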